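\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pos}{\textnormal{\textsc{(Pos)}}}
\newcommand{\Lsc}{\textnormal{\textsc{(Lsc)}}}
\newcommand{\Lb}{\textnormal{\textsc{(Lb)}}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Minimal supersolutions of BSDEs:\\ a short proof without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Drapeau, Heyne and Kupper on the existence and uniqueness of the minimal supersolution of a backward stochastic differential equation. The proof applies to every jointly lower semicontinuous generator with an affine lower bound in the control variable. Convexity in $z$ and monotonicity in $y$, both assumed in the original theorem, are not needed. Compactness arguments are replaced by one estimate, obtained from It\^o's formula, which shows that the controls of a monotone sequence of supermartingales converge in measure.
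\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. Given a \emph{terminal condition} $\xi$ and a \emph{generator} $g$, a \emph{supersolution} of the associated backward stochastic differential equation (BSDE) consists of a c\`adl\`ag \emph{value process} $Y$ and a \emph{control process} $Z$ with
\[
Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ge Y_t\quad(s\le t),\qquad Y_T\ge\xi .
\]
Write $\cA(\xi,g)$ for the set of supersolutions for which $\int Z\,dW$ is a supermartingale. We are concerned with the lower envelope
\[
\hat\cE^g_t(\xi)=\essinf\{Y_t:(Y,Z)\in\cA(\xi,g)\},\qquad t\in[0,T].
\]
Drapeau, Heyne and Kupper \cite[Theorem 4.1]{DHK} proved that, if $\xi^-$ is integrable and $\cA(\xi,g)$ is not empty, this envelope is attained by exactly one element of $\cA(\xi,g)$. Their generator is positive, jointly lower semicontinuous, convex in $z$ and monotone in $y$.

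Our main contribution is a short proof of this theorem. By Tanaka's formula, the minimum of two value processes is again a value process. It is therefore enough to minimize the number $\int_0^TE[Y_t]\,dt$, and a minimizing sequence $(Y^n)$ may be taken decreasing. Its limit is a supermartingale, whose Doob--Meyer decomposition supplies a control $Z$. The difficulty is to relate $Z$ to the controls $Z^n$. For this we show that any two c\`adl\`ag supermartingales $Y\le Y'$, with martingale parts $\int Z\,dW$ and $\int Z'\,dW$, satisfy
\begin{equation}\label{eq:key}
E\int_0^T 1\wedge|Z'_t-Z_t|^2\,dt\le 2\varepsilon^2+2\varepsilon\bigl(Y_0-E[Y_T]\bigr)+\frac1\varepsilon\,E\int_0^T(Y'_t-Y_t)\,dt
\end{equation}
for all $\varepsilon>0$. This is It\^o's formula for $e^{-(Y'-Y)/\varepsilon}$. It implies that $Z^n\to Z$ in measure, and Fatou's lemma then shows that the limit is a supersolution.

Our second contribution comes with the proof. As the controls themselves converge, no convex combinations are formed, and both the convexity in $z$ and the monotonicity in $y$ can be dropped. The same holds for the monotone convergence theorem, Fatou's lemma and the $L^1$-lower semicontinuity established in \cite{DHK}. To our knowledge, these results are new in this generality.

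We now compare the argument with earlier ones. In \cite{DHK}, an approximating sequence is built by pasting along dyadic grids. The control is then extracted from convex combinations, by means of a lemma of Delbaen and Schachermayer \cite[Lemma A1.1]{DS}, two localizations, the Burkholder--Davis--Gundy inequality, weak compactness and repeated diagonalization. None of these steps occurs below. Drapeau, Kupper, Rosazza Gianin and Tangpi \cite{DKRT} also work with convex combinations. Heyne, Kupper and Mainberger \cite{HKM} replace convexity and monotonicity by a normalization such as $g(y,0)=0$, so that their theorem does not contain that of \cite{DHK}. As we do, they read off the control from the decomposition of the limit. To obtain convergence of the controls they apply a theorem of Barlow and Protter \cite{BP} to a uniformly convergent sequence, which they construct with Zorn's lemma. With \eqref{eq:key}, convergence in $L^1(P\otimes dt)$ is enough.

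Several of the ideas we use are known. The overall scheme is Perron's method from potential theory, and Tanaka's formula is the usual way to compute the minimum of two semimartingales. From \cite{DHK} we take the treatment of value processes as supermartingales, the right limit as a candidate, and the use of Fatou's lemma in the verification. The estimate \eqref{eq:key} is a probabilistic version of the truncation argument by which Boccardo and Murat \cite{BM} prove almost everywhere convergence of gradients for elliptic and parabolic equations. Its closest relative for BSDEs is the monotonic limit theorem of Peng \cite{Peng}, extended by Klimsiak \cite{Kl}. Peng shows that, for increasing sequences with square integrable bounds, the controls converge in $L^p(P\otimes dt)$ for $p<2$. Exponential test functions appear in the monotone stability theorem of Kobylanski \cite{Ko}.

Section~\ref{sec:setting} lists the textbook facts on which the proof relies. Section~\ref{sec:super} shows that $\cA(\xi,g)$ is stable under minima and monotone limits. The main theorem follows in Section~\ref{sec:existence}. Sections~\ref{sec:stability} and~\ref{sec:nonpos} treat stability and generators that are not positive.

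\section{Setting and notation}\label{sec:setting}

Throughout, $T>0$ is fixed, $(\cF_t)_{t\in[0,T]}$ is the augmented filtration of $W$ on $(\Omega,\cF,P)$, and $\cF=\cF_T$. In particular, $\cF_0$-measurable random variables are constants. We write $L^0$ for the real random variables and $L^1$ for the integrable ones.

Let $\cS$ be the space of real c\`adl\`ag adapted processes, up to indistinguishability. For $Y,Y'\in\cS$, the relation $Y\le Y'$ means that almost surely $Y_t\le Y'_t$ for all $t$. We write $Y_-$ for the process of left limits, with $Y_{0-}=Y_0$. Let $\cL$ be the space of progressive $\R^{1\times d}$-valued processes $Z$ with $\int_0^T|Z_t|^2\,dt<\infty$ almost surely, up to $P\otimes dt$-null sets. Stopping $\int|Z|^2\,dt$ at integer levels shows that this is the space $\cL$ of \cite{DHK}. A \emph{generator} is a map
\[
g:\Omega\times[0,T]\times\R\times\R^{1\times d}\to\R\cup\{+\infty\}
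\]
that is measurable for the product of the progressive and the Borel $\sigma$-fields.

Besides It\^o's formula, we use three standard results.

\begin{itemize}
\item[(F1)] \emph{Doob--Meyer decomposition and martingale representation} (\cite[Theorem III.13]{Pr} and \cite[Section V.3]{RY}). Every c\`adl\`ag supermartingale $Y$ can be written as
\[
Y=Y_0-A+\int Z\,dW,
\]
where $Z\in\cL$ and $A\in\cS$ is increasing with $A_0=0$.

\item[(F2)] \emph{Regularization} (\cite[Section II.2]{RY}). Let $X$ be a supermartingale, with no assumption on its paths. Almost surely, the limits $\bar X_t=\lim_{q\downarrow t,\,q\in\Q}X_q$, taken over $q>t$, exist for all $t<T$. Together with $\bar X_T=X_T$ they define a c\`adl\`ag supermartingale. For each $t$ we have $\bar X_t\le X_t$ almost surely. Equality holds if $s\mapsto E[X_s]$ is right-continuous at $t$, hence for all but countably many $t$.

\item[(F3)] \emph{Tanaka's formula} (\cite[Section IV.7]{Pr}). For every c\`adl\`ag semimartingale $D$, the process $D^+-D_0^+-\int 1_{\{D_->0\}}\,dD$ is increasing.
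\end{itemize}

We call the process $Z$ in (F1) \emph{the control of $Y$}. A continuous local martingale of finite variation is constant, so $Z$ is the only element of $\cL$ for which $Y-\int Z\,dW$ has finite variation. Moreover, the local martingale $\int Z\,dW$ dominates the martingale $E[Y_T\mid\cF_\cdot]-Y_0$. By Fatou's lemma,
\begin{equation}\label{eq:control}
\int Z\,dW\ \text{ is a supermartingale, and hence }\ E[A_T]\le Y_0-E[Y_T].
\end{equation}

\section{Supersolutions of BSDEs}\label{sec:super}

\subsection{Definitions}

The definitions are those of \cite{DHK}. Let $g$ be a generator and $\xi\in L^0$. A \emph{supersolution} is a pair $(Y,Z)\in\cS\times\cL$ such that
\begin{equation}\label{eq:super}
Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ge Y_t\quad\text{and}\quad Y_T\ge\xi
\end{equation}
whenever $0\le s\le t\le T$. A process $Z\in\cL$ is \emph{admissible} if $\int Z\,dW$ is a supermartingale, and $\cA(\xi,g)$ is the set of supersolutions with admissible $Z$. An element $(\hat Y,\hat Z)$ of $\cA(\xi,g)$ is a \emph{minimal supersolution} if $\hat Y\le Y$ for all $(Y,Z)\in\cA(\xi,g)$. With $\essinf\emptyset=+\infty$, put
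\[
\hat\cE^g_t(\xi)=\essinf\{Y_t:(Y,Z)\in\cA(\xi,g)\},\qquad t\in[0,T],
\]
and, provided that the limits exist,
\begin{equation}\label{eq:E}
\cE^g_t(\xi)=\lim_{q\downarrow t,\,q\in\Q}\hat\cE^g_q(\xi)\quad\text{for }t<T,\qquad \cE^g_T(\xi)=\xi .
\end{equation}
Two conditions on the generator will be used:
\begin{itemize}
\item[\Pos] $g\ge0$;
\item[\Lsc] $(y,z)\mapsto g_t(\omega,y,z)$ is lower semicontinuous for $P\otimes dt$-almost all $(\omega,t)$.
\end{itemize}

\subsection{General properties of $\cA(\xi,g)$}

We first express membership of $\cA(\xi,g)$ as a supermartingale property; compare \cite[Lemma 3.2]{DHK}. This will spare us from passing to the limit in stochastic integrals.

\begin{lem}\label{lem:char}
Assume \Pos{} and $\xi^-\in L^1$. Let $(Y,Z)\in\cS\times\cL$ and $G=\int g(Y,Z)\,du$. The following are equivalent:
\begin{itemize}
\item[\rm(1)] $(Y,Z)\in\cA(\xi,g)$;
\item[\rm(2)] $Y_T\ge\xi$, $G_T\in L^1$, and $Y+G$ is a supermartingale with control $Z$.
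\end{itemize}
In this case $Y$ is also a supermartingale with control $Z$, $\xi\in L^1$, and $E[\xi]\le E[Y_t]\le Y_0$ for all $t$.
\end{lem}

\begin{proof}
The first inequality in \eqref{eq:super} says that $G_T<\infty$ and
\begin{equation}\label{eq:K}
Y=Y_0-G-K+\int Z\,dW
\end{equation}
for an increasing $K\in\cS$ with $K_0=0$. So (2) implies (1), by (F1) and \eqref{eq:control} applied to $Y+G$. Conversely, (1) gives
\[
0\le G_T+K_T\le Y_0+\int_0^TZ_u\,dW_u+\xi^-\in L^1 .
\]
Thus $Y+G$ and $Y$ are obtained from the supermartingale $Y_0+\int Z\,dW$ by subtracting integrable increasing processes, and both are supermartingales with control $Z$. The remaining claims follow from $-\xi^-\le\xi\le Y_T$.
\end{proof}

Next, value processes are stable under pointwise minima.

\begin{lem}\label{lem:min}
Assume \Pos{} and $\xi^-\in L^1$. If $(Y,Z)$ and $(Y',Z')$ belong to $\cA(\xi,g)$, then so does
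\[
(\tilde Y,\tilde Z)=\bigl(Y\wedge Y',\,(1-H)Z+HZ'\bigr),\qquad\text{where }H=1_{\{Y_->Y'_-\}} .
\]
\end{lem}

\begin{proof}
Since $\tilde Y=Y-(Y-Y')^+$, (F3) provides an increasing process $C$ with
\[
d\tilde Y=(1-H)\,dY+H\,dY'-dC .
\]
Outside the countably many jump times of $Y$ and $Y'$, the pair $(\tilde Y,\tilde Z)$ equals $(Y,Z)$ where $H=0$ and $(Y',Z')$ where $H=1$. Inserting \eqref{eq:K} for $Y$ and $Y'$ therefore gives
\[
d\tilde Y=-g(\tilde Y,\tilde Z)\,dt-\bigl((1-H)\,dK+H\,dK'+dC\bigr)+\tilde Z\,dW .
\]
As $\tilde Y_T\ge\xi$, the pair is a supersolution. The minimum $\tilde Y$ of two supermartingales is a supermartingale, and the last display identifies $\tilde Z$ as its control. By \eqref{eq:control}, $\tilde Z$ is admissible.
\end{proof}

The following estimate is the main step. It does not involve the generator.

\begin{lem}\label{lem:key}
Let $Y\le Y'$ be c\`adl\`ag supermartingales with controls $Z$ and $Z'$. Then, for every $\varepsilon>0$,
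\[
E\int_0^T 1\wedge|Z'_t-Z_t|^2\,dt\le 2\varepsilon^2+2\varepsilon\bigl(Y_0-E[Y_T]\bigr)+\frac1\varepsilon\,E\int_0^T(Y'_t-Y_t)\,dt .
\]
\end{lem}

\begin{proof}
Put $D=Y'-Y\ge0$ and $U=Z'-Z$. With $A$ and $A'$ as in (F1), we have $dD=dA-dA'+U\,dW$. On $[0,\infty)$, the function $f(x)=\varepsilon^2e^{-x/\varepsilon}$ satisfies
\[
0\le f\le\varepsilon^2,\qquad -\varepsilon\le f'\le0,\qquad f''(x)=e^{-x/\varepsilon}.
\]
Since $f$ is convex, the jump terms $f(D_u)-f(D_{u-})-f'(D_{u-})\Delta D_u$ in It\^o's formula are nonnegative. Hence, with the local martingale $N=\int f'(D_-)U\,dW$,
\begin{align*}
\varepsilon^2\ge f(D_t)-f(D_0)
&\ge\int_0^tf'(D_{u-})\,(dA_u-dA'_u)+N_t+\frac12\int_0^te^{-D_u/\varepsilon}|U_u|^2\,du\\
&\ge-\varepsilon A_T+N_t+\frac12\int_0^te^{-D_u/\varepsilon}|U_u|^2\,du .
\end{align*}
Take expectations along a localizing sequence for $N$. Monotone convergence and \eqref{eq:control} yield
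\[
E\int_0^Te^{-D_u/\varepsilon}|U_u|^2\,du\le2\varepsilon^2+2\varepsilon\bigl(Y_0-E[Y_T]\bigr).
\]
The claim follows, because
\[
1\wedge|U|^2\le e^{-D/\varepsilon}|U|^2+\bigl(1-e^{-D/\varepsilon}\bigr)\le e^{-D/\varepsilon}|U|^2+D/\varepsilon .\qedhere
\]
\end{proof}

We can now pass to monotone limits. Only decreasing sequences are needed for the existence theorem. The increasing case has the same proof and is used in Section~\ref{sec:stability}.

\begin{prop}\label{prop:limit}
Assume \Pos, \Lsc{} and $\xi^-\in L^1$. Let $(Y^n,Z^n)\in\cA(\xi,g)$ be such that the sequence $(Y^n)$ is monotone and $c=\sup_nY^n_0<\infty$. Then $X_t=\lim_nY^n_t$ defines a supermartingale. If $Y=\bar X$ is its regularization and $Z$ is the control of $Y$, then $(Y,Z)\in\cA(\xi,g)$ and
\begin{equation}\label{eq:L1}
E\int_0^T|Y^n_t-Y_t|\,dt\longrightarrow0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. Convergence of the value processes.}
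Lemma~\ref{lem:char} gives $E[\xi]\le E[Y^n_t]\le c$. By monotone convergence, $Y^n_t\to X_t$ in $L^1$ for every $t$, so $X$ is a supermartingale. Moreover,
\[
E|Y^n_t-X_t|=\bigl|E[Y^n_t]-E[X_t]\bigr|\le c-E[\xi].
\]
By (F2), $X_t=Y_t$ almost surely for all but countably many $t$. Dominated convergence in $t$ proves \eqref{eq:L1}.

\emph{Step 2. Convergence of the controls.}
The order between $Y^n$ and $X$ passes to right limits. Thus $Y\le Y^n$ in the decreasing case and $Y^n\le Y$ in the increasing case. Both $Y_0-E[Y_T]$ and $Y^n_0-E[Y^n_T]$ are at most $c-E[\xi]$. Lemma~\ref{lem:key} and \eqref{eq:L1} give
\[
\limsup_nE\int_0^T1\wedge|Z^n_t-Z_t|^2\,dt\le2\varepsilon^2+2\varepsilon\bigl(c-E[\xi]\bigr)
\]
for every $\varepsilon>0$, so $Z^n\to Z$ in $P\otimes dt$-measure. After passing to a subsequence, $(Y^n,Z^n)\to(Y,Z)$ holds $P\otimes dt$-almost everywhere.

\emph{Step 3. Verification.}
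For $s\le t$, Lemma~\ref{lem:char} gives
\[
E\biggl[\int_s^tg_u(Y^n_u,Z^n_u)\,du\biggm|\cF_s\biggr]\le Y^n_s-E[Y^n_t\mid\cF_s].
\]
We use \Pos, \Lsc{} and Fatou's lemma on the left, and monotone convergence on the right, to obtain
\[
E\biggl[\int_s^tg_u(Y_u,Z_u)\,du\biggm|\cF_s\biggr]\le X_s-E[X_t\mid\cF_s].
\]
Let $G=\int g(Y,Z)\,du$. The case $s=0$, $t=T$ shows that $G_T\in L^1$, so $G$ is continuous. The general case then says that $X+G$ is a supermartingale. By (F2), so is its regularization $Y+G$. The control of $Y+G$ is $Z$, because $G$ has finite variation. Since $Y_T=X_T\ge\xi$, Lemma~\ref{lem:char} shows that $(Y,Z)\in\cA(\xi,g)$.
\end{proof}

\section{Existence, uniqueness and stability}

\subsection{The minimal supersolution}\label{sec:existence}

The next result is our main theorem. Theorem 4.1 of \cite{DHK} is the special case in which $g$ is also convex in $z$ and either increasing or decreasing in $y$.

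\begin{thm}\label{thm:main}
Suppose that the generator $g$ satisfies \Pos{} and \Lsc, that $\xi\in L^0$ has $\xi^-\in L^1$, and that $\cA(\xi,g)\ne\emptyset$. Then $\cA(\xi,g)$ contains exactly one minimal supersolution $(\hat Y,\hat Z)$. The process $\cE^g(\xi)$ is well defined, is a modification of $\hat\cE^g(\xi)$, and equals $\hat Y$. In particular, $(\cE^g(\xi),\hat Z)\in\cA(\xi,g)$.
\end{thm}

\begin{proof}
\emph{Step 1. Construction.}
For $(Y,Z)\in\cA(\xi,g)$ let $J(Y)=\int_0^TE[Y_t]\,dt$. By Lemma~\ref{lem:char}, $TE[\xi]\le J(Y)<\infty$. Choose a sequence $(Y^n,Z^n)$ in $\cA(\xi,g)$ along which $J$ tends to its infimum. By Lemma~\ref{lem:min} we may replace $Y^n$ by $Y^1\wedge\dots\wedge Y^n$, and so assume that $(Y^n)$ decreases. Proposition~\ref{prop:limit} provides $(\hat Y,\hat Z)\in\cA(\xi,g)$ at which, by \eqref{eq:L1}, the infimum is attained. Lowering $\hat Y_T$ to $\xi$ preserves \eqref{eq:super} and does not change $J$, so we take $\hat Y_T=\xi$.

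\emph{Step 2. Minimality.}
Let $(Y,Z)\in\cA(\xi,g)$. By Lemma~\ref{lem:min} and the choice of $\hat Y$,
\[
E\int_0^T(\hat Y_t-Y_t)^+\,dt=J(\hat Y)-J(\hat Y\wedge Y)\le0 .
\]
Right-continuity gives $\hat Y\le Y$ on $[0,T)$, and $\hat Y_T=\xi\le Y_T$. Hence $(\hat Y,\hat Z)$ is minimal.

\emph{Step 3. Identification and uniqueness.}
By minimality, $\hat\cE^g_t(\xi)=\hat Y_t$ almost surely for each $t$, and thus for all rational $t$ simultaneously. As $\hat Y$ is right-continuous and $\hat Y_T=\xi$, the limits in \eqref{eq:E} exist and $\cE^g(\xi)=\hat Y$. Two minimal supersolutions have the same value process by definition, and then the same control by Lemma~\ref{lem:char}.
\end{proof}

\begin{rem}
Condition \Lsc{} cannot be omitted. Take $\xi=0$ and $g(y,z)=1_{\{y\le0\}}$. All value processes are nonnegative, and the constant pair $(\varepsilon,0)$ lies in $\cA(0,g)$ for every $\varepsilon>0$. A minimal supersolution would have to be $(0,0)$, which violates \eqref{eq:super}.
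\end{rem}

\subsection{Stability results}\label{sec:stability}

If $\xi'\le\xi$ and $0\le g'\le g$, then $\cA(\xi,g)\subset\cA(\xi',g')$. Minimal supersolutions are therefore ordered in the same way as their data. Combining this comparison principle with Proposition~\ref{prop:limit}, we recover Theorems 4.7, 4.9 and 4.14 of \cite{DHK} without convexity in $z$ or monotonicity in $y$.

\begin{thm}\label{thm:stab}
Let $(g^n)$ be generators satisfying \Pos{} and \Lsc{} that increase pointwise to $g$. Let $(\xi^n)\subset L^0$ increase to $\xi\in L^0$, with $(\xi^1)^-\in L^1$. Then $\hat\cE^{g^n}_0(\xi^n)$ increases to $\hat\cE^g_0(\xi)$. If the limit is finite, then $\cA(\xi,g)\neq\emptyset$ and $\cE^{g^n}_t(\xi^n)\to\cE^g_t(\xi)$ almost surely for every $t$.
\end{thm}

\begin{proof}
The generator $g=\sup_ng^n$ satisfies \Pos{} and \Lsc. By monotone convergence in \eqref{eq:super}, the sets $\cA(\xi^m,g^m)$ decrease to $\cA(\xi,g)$. Hence $\lim_n\hat\cE^{g^n}_0(\xi^n)\le\hat\cE^g_0(\xi)$, and we may assume that the limit is finite. Theorem~\ref{thm:main} then gives minimal supersolutions $(Y^n,Z^n)\in\cA(\xi^n,g^n)$, and $Y^n$ increases to some $X$. For each $m$, apply Proposition~\ref{prop:limit} in $\cA(\xi^m,g^m)$ to the terms with $n\ge m$. The resulting pair $(\bar X,Z)$ does not depend on $m$, so it belongs to $\cA(\xi,g)$. Comparison, minimality and (F2) now give $X_t\le\cE^g_t(\xi)\le\bar X_t\le X_t$.
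\end{proof}

\begin{cor}\label{cor:fatou}
Let $g$ satisfy \Pos{} and \Lsc.
\begin{itemize}
\item[\rm(1)] If $\xi^n\ge\eta$ for some $\eta\in L^1$ and $\liminf_n\xi^n\in L^0$, then $\hat\cE^g_0(\liminf_n\xi^n)\le\liminf_n\hat\cE^g_0(\xi^n)$.
\item[\rm(2)] The functional $\hat\cE^g_0$ is lower semicontinuous on $L^1$.
\end{itemize}
\end{cor}

\begin{proof}
(1) Apply Theorem~\ref{thm:stab} to the increasing sequence $\inf_{k\ge n}\xi^k\le\xi^n$.

(2) Let $\xi^n\to\xi$ in $L^1$. Pass to a subsequence along which $\hat\cE^g_0(\xi^n)$ tends to its lower limit and $\sum_nE|\xi^n-\xi|<\infty$. Then $\xi^n\to\xi$ almost surely, and (1) applies with $\eta=\xi-\sum_n|\xi^n-\xi|$.
\end{proof}

\subsection{Nonpositive generators}\label{sec:nonpos}

Following \cite[Section 4.3]{DHK}, we reduce an affine lower bound to \Pos{} by a change of measure. The condition is:
\begin{itemize}
\item[\Lb] There are $a\in\cL$ and a progressive process $b$ with $\int_0^T|b_t|\,dt<\infty$ such that, $P\otimes dt$-almost everywhere, $g_t(y,z)\ge a_tz^\top+b_t$ for all $(y,z)$. The stochastic exponential $L$ of $\int a\,dW$ is the density process of a probability measure $P^a$, and $\int_0^Tb_t\,dt\in L^1(P^a)$.
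\end{itemize}
By Girsanov's theorem, $W^a=W-\int a^\top dt$ is a Brownian motion under the equivalent measure $P^a$. Let $\cA^a(\xi,g)$ be the set of supersolutions for which $\int Z\,dW^a$ is a $P^a$-supermartingale. Minimality, $\hat\cE^{g,a}$ and $\cE^{g,a}$ are defined as before, with $\cA^a$ in place of $\cA$.

\begin{thm}
Suppose that $g$ satisfies \Lb{} and \Lsc, that $\xi\in L^0$ has $\xi^-\in L^1(P^a)$, and that $\cA^a(\xi,g)\ne\emptyset$. Then $\cA^a(\xi,g)$ contains exactly one minimal supersolution, and its value process is $\cE^{g,a}(\xi)$.
\end{thm}

\begin{proof}
That $W$ generates the filtration has been used only through the triviality of $\cF_0$ and the representation of local martingales in (F1). Both persist for $(P^a,W^a)$. Indeed, if $N$ is a $P^a$-local martingale, then $NL$ is a $P$-local martingale. So $d(NL)=V\,dW$ for some $V\in\cL$, and It\^o's formula gives $dN=(V/L-Na)\,dW^a$. Hence Theorem~\ref{thm:main} holds for $(P^a,W^a)$.

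Put $B=\int b\,dt$ and
\[
\tilde g_t(y,z)=\bigl(g_t(y-B_t,z)-a_tz^\top-b_t\bigr)^+ ,
\]
where the positive part matters only on a $P\otimes dt$-null set. This generator satisfies \Pos{} and \Lsc, and $(\xi+B_T)^-\in L^1(P^a)$. Since $Z\,dW=Z\,dW^a+aZ^\top dt$, the map $(Y,Z)\mapsto(Y+B,Z)$ is an order-preserving bijection from $\cA^a(\xi,g)$ onto the set $\cA(\xi+B_T,\tilde g)$ formed with $(P^a,W^a)$. As $B$ is continuous, all assertions follow from Theorem~\ref{thm:main}.
\end{proof}

The same bijection carries over monotone convergence in $\xi$ and Corollary~\ref{cor:fatou}, with $L^1(P^a)$ in place of $L^1$.

\end{document}
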